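\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\g}{\mathfrak g}
\newcommand{\gt}{\mathfrak}
\newcommand{\OO}{\mathcal O}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\IC}{\operatorname{IC}}
\numberwithin{equation}{section}

\begin{document}
\title[Closures of rational nilpotent orbits]
{Closure ordering for nilpotent orbits over non-archimedean fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when one rational nilpotent orbit lies in the closure of another. This is done
for all $\theta$-representations over $\C((t))$ and over the maximal unramified extension of
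a $p$-adic field, and for the Lie algebras of all reductive $p$-adic groups. The residue
characteristic is assumed to be zero or large.
\end{abstract}
\maketitle

\section{Introduction}

A list of the orbits of an algebraic group becomes much more useful once one knows which of
them are degenerations of which. Over $\C$ this is a question about the Zariski topology.
Over a valued field, a geometric orbit splits into several rational ones, the natural topology
comes from the valuation, and rational orbits with the same Zariski closure can have different
boundaries. For instance, a non-singular binary cubic over $\C((t))$ degenerates to $x^2y$ only
if it is reducible.

Let $G$ be a connected reductive group over a field $K$ of characteristic zero. An action of
$\mu_m$ or $\Gm$ on $G$ defines a grading $\g=\bigoplus\g_i$ of its Lie algebra. Let $G_0$ be the
identity component of the fixed point group. Its action on $\g_1$ is a
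{\it $\theta$-representation} in the sense of Vinberg \cite{V1}, \cite{V2}. The case $m=1$ is the
adjoint representation. For $K=\C$, de Graaf, Vinberg, and Yakimova \cite{GVY} gave a uniform method
for computing the closure ordering of the nilpotent orbits. By a theorem of Barbasch and
Sepanski \cite{BS}, the case $m=2$ also settles the problem for real Lie algebras.

For a $p$-adic Lie algebra, the closure ordering enters the definition of the wave-front set of a
representation, and it cannot be replaced there by the Zariski ordering \cite{T1}. The orbits
were parametrised by Barbasch and Moy \cite{BM} and by DeBacker \cite{DB}. Okada
\cite{Ok} parametrised them over the maximal unramified extension and pointed out that very
little is known about their ordering. Tsai \cite{T2}, adapting an algorithm of Waldspurger,
reduced related questions to a search for paths in a graph. Its edges record which
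rational orbits of a graded Lie algebra meet a given slice, and he singled out their
description as a main difficulty. We are not aware of an earlier general description of the
ordering over either field.

Our first result concerns $K=\C((t))$ and the maximal unramified extensions of $p$-adic fields.
Let $e\in\g_1(K)$ be nilpotent, with stabiliser $H\subset G_0$. Let
$\nu\colon X_e\to\g_1$ be the normalisation of the Zariski closure of $G_0e$ in the function field of
$G_0/H^\circ$. Theorem~\ref{thm:strict} states that
\begin{equation}\label{eq:main}
\overline{G_0(K)e}=\nu\bigl(X_e(K)\bigr).
\end{equation}
Thus $e'$ is a degeneration of $e$ exactly when the Galois group has a fixed point in the finite
set $\nu^{-1}(e')$. For a loop algebra, this expresses the ordering through
the constant terms of the generalised Green polynomials (Corollary~\ref{cor:green}).

Over a $p$-adic field, \eqref{eq:main} is false. Our second result, Theorem~\ref{thm:padic}, applies to an
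arbitrary connected reductive $p$-adic group. To two nilpotent orbits it attaches finitely many
explicit varieties over the residue field, indexed by elements of the affine Weyl group. Inclusion holds
if and only if Frobenius fixes a connected component of one of them.

For split groups, and for fields containing a certain number field, the criterion becomes a
rule about roots (Theorem~\ref{thm:split}). The orbits are labelled by triples of rational
cocharacters. Inclusion is decided by moving one triple with the double affine Weyl group and
asking whether two sums of root spaces meet the open orbits in two {\it complex}
$\theta$-representations. That is the test developed in \cite{GVY}. So the complex
method determines the $p$-adic closure diagram, in every type.

As in \cite{GVY}, we begin with a Bruhat decomposition. It leads to a variety joining two
$\Z$-graded Lie algebras, which we call a link. The main step is to show that, over
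$\C((t))$ and similar fields, a link with a Galois-stable component has a rational point
(Section~\ref{sec:links}). For this we prove that certain coverings of Hessenberg varieties carry no
holomorphic forms. The Hessenberg varieties of De Concini, Lusztig, and
Procesi \cite{DLP} are torus fixed points in Springer fibres, and we borrow this idea for the
coverings. The criteria are derived in Sections~\ref{sec:strict}--\ref{sec:alg}.
Sections~\ref{sec:rem} and~\ref{sec:ex} contain remarks and examples.

\section{Preliminaries}\label{sec:pre}

Throughout, ``$p$ is large'' means that $p$ exceeds a constant depending only on the dimensions
of the groups involved. By components of a variety we mean its geometric connected components.

We use the same letter for a cocharacter $h$ and for its derivative. Its value at $t$ is $t^h$, and
commuting cocharacters are added. Sums of weight spaces in a module $\gt v$ are denoted by
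$\gt v[h=2]$, $\gt v[h\ge2]$, and so on. The parabolic subgroup defined by $h$ is $P(h)=Z(h)N(h)$. Here
$Z(h)$ is the centraliser, and $h$ has positive weights on the Lie algebra of $N(h)$.

We call $K$ {\it strictly local} if it is a Henselian discretely valued field of characteristic zero
whose residue field is algebraically closed, of characteristic $p\ge0$. Such a field has the following properties.
\begin{enumerate}
\item[(K1)] A homogeneous space of a connected linear $K$-group has a $K$-point. For any linear
$K$-group $\mathcal A$, the map $H^1(K,\mathcal A)\to H^1(K,\pi_0\mathcal A)$ is bijective. See
\cite[II.3.3, III.2.3--2.4]{Se}.
\item[(K2)] Smooth morphisms are open on $K$-points. If a smooth irreducible variety has a
$K$-point, then its $K$-points are Zariski dense.
\item[(K3)] The maximal prime-to-$p$ quotient of the Galois group of $K$ is $\prod_{\ell\ne p}\Z_\ell$.
\end{enumerate}

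A nilpotent $e\in\g_1(K)$ belongs to an $\gt{sl}_2$-triple $(h,e,f)$ over $K$ with $h\in\g_0$ and
$f\in\g_{-1}$. We call $h$ a {\it characteristic} of $e$. We have $[\g_0[h=j],e]=\g_1[h=j+2]$ for $j\ge-1$.
Hence, for the subgroups $Z(h)$ and $N(h)$ of $G_0$, the orbit $Z(h)e$ is open in $\g_1[h=2]$, and
\begin{equation}\label{eq:N}
N(h)(K)\,e=e+\g_1[h>2](K).
\end{equation}

Let $e,e'\in\g_1(K)$ be nilpotent, with characteristics $h,h'$. Set
$$\Sigma=e'+\g_1[h'<2],\qquad \Omega=\{g\in G_0\mid ge\in\Sigma\}.$$

\begin{lem}\label{lem:slice}
\begin{enumerate}
\item[(i)] The action map $G_0\times\Sigma\to\g_1$ is smooth. In particular, $\Omega$ is smooth.
\item[(ii)] If $K$ is strictly local, then $e'\in\overline{G_0(K)e}$ if and only if $\Omega(K)\ne\varnothing$.
\item[(iii)] There is a Galois-equivariant bijection between the components of $\Omega$ and the
geometric points of $\nu^{-1}(e')$.
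\end{enumerate}
\end{lem}
\begin{proof}
The action $v\mapsto t^2t^{-h'}v$ contracts $\Sigma$ to $e'$ as $t\to0$. The differential of the map
in (i) is surjective at $(1,e')$. Using the contraction and the action of $G_0$, we see that it is
surjective everywhere.

If $e'$ lies in the closure, then $G_0(K)e$ meets $\Sigma(K)$ by (i) and (K2). The converse holds
because $t^2e=t^he$, so that the contraction preserves $G_0(K)e$. This proves (ii).

Put $Y=\Sigma\times_{\g_1}X_e$. By (i) and base change, $G_0\times Y\to X_e$ is smooth. Therefore $Y$ is
normal and $\Omega/H^\circ$ is dense in $Y$. So $\Omega$ and $Y$ have the same components. The action
$gH^\circ\mapsto t^{-h'}gt^hH^\circ$ extends to $X_e$, and it lifts the contraction to $Y$. Since $\nu$ is finite,
all limits at $t=0$ exist in $Y$, and the fixed locus is $\nu^{-1}(e')$. As $Y$ is affine, taking the limit is a morphism
onto this finite set. Its fibres are connected, so they are the components of $Y$.
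\end{proof}

\section{Links of $\Z$-gradings}\label{sec:links}

By a {\it datum} $(L,h,e,\mu)$ over $K$ we mean a connected reductive group $L$, a nilpotent
$e\in\gt l$ with characteristic $h$, and a cocharacter $\mu$ commuting with $h$. Let $Z$ be the centraliser
of $h$ in $L$, and let $MN$ be the parabolic subgroup of $Z$ defined by $\mu$. Set
$$V=\gt l[h=2],\qquad U=V[\mu\ge0],\qquad U^0=V[\mu=0],\qquad U^+=V[\mu>0].$$
Let $\pr\colon U\to U^0$ be the projection. The action of $M$ on $U^0$ comes from a $\Z$-grading, and so it has an
open orbit \cite{V1}.

Suppose that we have two data, one of them written with primes, and an identification of $(M',U'^0)$ with
$(M,U^0)$. Their {\it link} is
\begin{equation}\label{eq:link}
\Xi=\{(z',z)\in Z'\times Z\mid z'e'\in U',\ ze\in U,\ \pr(z'e')=\pr(ze)\}.
\end{equation}
It is the preimage of a linear subspace under the smooth map $Z'\times Z\to V'\times V$. Hence $\Xi$ is
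smooth and equidimensional, and its projection to $U^0$ is smooth. The aim of this section is the following theorem.

\begin{thm}\label{thm:link}
Let $K$ be strictly local, with $p$ zero or large. If a link $\Xi$ over $K$ has a Galois-stable
component, then $\Xi(K)\ne\varnothing$.
\end{thm}

First we consider a single datum. Take $u$ in the open $M$-orbit of $U^0$, let $M_u$ be its stabiliser, and set
$$J=\{z\in Z\mid z^{-1}e\in u+U^+\}\big/M_u^\circ N.$$
This is a smooth quasi-projective variety. It is a finite covering of an open subset of the
Hessenberg variety $\{z\in Z\mid z^{-1}e\in U\}/MN$.

\subsection{Cohomology of $J$.}
We say that a Frobenius eigenvalue over $\mathbb F_q$ is {\it Tate} if it has the form $q^j\zeta$, where $j\in\Z$ and
$\zeta$ is a root of unity. This property is not affected by finite extensions of $\mathbb F_q$.
Intersection complexes are normalised to lie in degree $0$ on the open stratum. We need three known
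results. The first two concern nilpotent orbits of a reductive Lie algebra $\gt l$ in large characteristic, which we
identify with unipotent classes.
\begin{enumerate}
\item[(L1)] Let $Q$ be a parabolic subgroup with Lie algebra $\gt m\oplus\gt n$. Let $O_2$ be a nilpotent orbit in the Levi
subalgebra $\gt m$, and let $v$ belong to a nilpotent orbit $O_1\subset\gt l$. Then
$\{gQ\mid g^{-1}v\in O_2+\gt n\}$ has dimension at most $\dim\gt n+\frac12(\dim O_2-\dim O_1)$
\cite[Proposition~1.2]{L1}.
\item[(L2)] Let $\mathcal E$ be an irreducible equivariant local system on a nilpotent orbit $O$, with a Frobenius structure of
finite order. Then the eigenvalues on all stalks of $\IC(O,\mathcal E)$ are Tate. Indeed, the odd
cohomology sheaves vanish, and the traces on the multiplicity spaces are given by fixed polynomials in the
cardinality of the field \cite[24.4--24.8]{L2}.
\item[(B)] Let $\Gm$ act on a normal variety $Y$. Let $Y_a$ be a component of the fixed locus, and let
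$\pi_a\colon Y_a^+\to Y_a$ be its attracting set. Then $(\pi_a)_!(\IC_Y|_{Y_a^+})$ is pure of weight $0$ \cite{Br}.
\end{enumerate}

\begin{lem}\label{lem:tate}
Over a finite field of large characteristic, the eigenvalues of weight $i$ on
$H^i(J,\overline\Q_\ell)$ are Tate.
\end{lem}
\begin{proof}
{\it Step 1. We realise $J$ inside a fixed locus.}
Let $Q=\hat M\hat N$ be the parabolic subgroup of $L$ defined by $\mu$, with Lie algebra
$\gt q=\gt m\oplus\gt n$. Let $C$ be the identity component of the stabiliser of $u$ in $\hat M$. Let $X_u$ be the
normalisation of the closure of $\hat Mu$ in $\hat M/C$. Consider the projective morphism
$$\pi\colon\mathcal N=L\times^Q(X_u\times_{\gt m}\gt q)\to\gt l,\qquad [g,y,v]\mapsto gv,$$
and put $Y=\pi^{-1}(e+\gt l[h<2])$. As in Lemma~\ref{lem:slice}, the map $L\times Y\to\mathcal N$ is smooth.
Thus $Y$ is normal, $\IC_Y=\IC_{\mathcal N}|_Y$, and $Y$ is smooth at the points with $y\in\hat M/C$.

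Choose a characteristic $h_u$ of $u$ in $\gt m$ commuting with $h$. The action
$$t\cdot[g,y,v]=[t^{-h}g,\ yt^{h_u},\ t^2v]$$
preserves $Y$ and covers the contraction of $e+\gt l[h<2]$ to $e$. So all limits at $t=0$ exist in $Y$, and
$Y^{\Gm}$ is projective.

The subset $ZQ/Q$ is open in the fixed locus of $h$ on $L/Q$. For $z\in Z$, we have
$$t\cdot[z,y,v]=[z,\ t^{-h}yt^{h_u},\ t^2t^{-h}v].$$
The base point $y_0\in\hat M/C$ is fixed here, because $t^{h_u-h}\in C$.
The fixed subspace of the tangent space at $y_0$ is $[\gt m,u]\cap V=U^0$. Hence $My_0$ is open in the fixed
locus of $\hat M/C$. The stabiliser $M\cap C$ is the fixed point group of a torus acting on $C$. It is
connected, and so it equals $M_u^\circ$. Therefore $Z\times^{M_u^\circ N}(u+U^+)$ is open in
$\mathcal N^{\Gm}$. Taking the fibre over $e$, we see that $J$ is open in $Y^{\Gm}$ and lies in the smooth
locus of $Y$.

{\it Step 2. The eigenvalues on $H^*(Y,\IC_Y)$ are Tate.}
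By the contraction, this space is the stalk of $\mathcal K=\pi_*\IC_{\mathcal N}$ at $e$. Let
$d=\dim\mathcal N=2\dim\gt n+\dim\hat Mu$. Stratify the fibre of $\pi$ over $v\in O_1$ by the orbits $O_2$ in
the closure of $\hat Mu$. Over a boundary orbit $O_2$, the complex $\IC_{\mathcal N}$ lives in degrees less than
$\dim\hat Mu-\dim O_2$. By (L1), the stalk $\mathcal K_v$ vanishes in degrees above $d-\dim O_1$. In degree
$d-\dim O_1$ it is a quotient of the compactly supported cohomology of the open stratum. That stratum has
dimension at most $\frac12(d-\dim O_1)$, so the eigenvalues in this degree are Tate.

The complex $\mathcal K[d]$ is pure and self-dual up to a twist. By the above it is perverse. Thus
$\mathcal K$ is a sum of shifts of complexes $\IC(O_1,\mathcal E_1)$, where
$\mathcal E_1=\mathcal H^{d-\dim O_1}\mathcal K|_{O_1}$ \cite[5.3]{BBD}. The local systems $\mathcal E_1$ are
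equivariant and have Tate eigenvalues. Now (L2) applies. By duality, the eigenvalues on $H_c^*(Y,\IC_Y)$
are Tate as well.

{\it Step 3. We pass to the fixed locus.}
Being normal and quasi-projective, $Y$ embeds equivariantly in a projective space. So it has a filtration by closed
subsets whose successive differences are the $Y_a^+$. Let $\mathcal P_a$ be the complex in (B). Since $Y_a$ is
projective, $H_c^j(Y_a^+,\IC_Y)=H^j(Y_a,\mathcal P_a)$ is pure of weight $j$. The connecting maps of the
filtration therefore vanish. By Step~2, the eigenvalues on $H^j(Y_a,\mathcal P_a)$ are Tate.

Let $J_1\subset Y_a$ be a component of $J$. Over $J_1$ the map $\pi_a$ is an affine space bundle, say of rank $c$.
Hence $\mathcal P_a|_{J_1}=\overline\Q_\ell(-c)[-2c]$. We get an exact sequence
$$H^{i+2c}(Y_a,\mathcal P_a)\to H^i(J_1)(-c)\to H^{i+2c+1}_{Y_a\setminus J_1}(Y_a,\mathcal P_a).$$
The last term has weights at least $i+2c+1$, and the lemma follows.
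\end{proof}

\begin{prop}\label{prop:vanish}
Let the datum and $u$ be defined over $\overline\Q$, and let $X$ be a smooth projective compactification of $J$.
Then $H^i(X,\OO_X)=0$ for all $i>0$.
\end{prop}
\begin{proof}
These groups are birational invariants. So we may assume that $X\setminus J$ is a normal crossings divisor with
smooth components $D_r$, and that everything is defined over a number field. There is an exact sequence of Galois
modules
$$\bigoplus_r H^{i-2}(D_r,\Q_\ell)(-1)\to H^i(X,\Q_\ell)\to H^i(J,\Q_\ell).$$
Let $R$ be the image of the second map. By Lemma~\ref{lem:tate}, the Frobenius eigenvalues on $R$ are Tate at
almost all primes. They have weight $i$, so $R=0$ for odd $i$. For even $i$, the eigenvalues on $R(i/2)$ are roots of
unity of bounded degree over $\Q_\ell$, hence of bounded order. By Chebotarev's theorem, this holds for all elements of
the Galois group. Thus an open subgroup acts unipotently on $R(i/2)$.

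Now we use the Hodge--Tate decomposition \cite{Fa}, giving $\Q_\ell(-1)$ the weight $1$. All Hodge--Tate
weights of $R$ are equal to $i/2$. Those of the first term are at least $1$. So for $i>0$ the weight $0$ does not
occur in $H^i(X,\Q_\ell)$. Its multiplicity is $\dim H^i(X,\OO_X)$.
\end{proof}

\subsection{Rational points.}

\begin{prop}\label{prop:J}
Let the datum and $u$ be defined over a strictly local field $K$, with $p$ zero or large. Then every
Galois-stable component of $J$ has a $K$-point.
\end{prop}
\begin{proof}
Dividing $L$ by its connected centre does not change $J$, so we assume that $L$ is semisimple. Over $\overline K$,
the quadruple $(L,h,Q,\hat M)$ is isomorphic to a member of a finite list of quadruples over $\overline\Q$. The list
depends only on $\dim L$.

For each member of the list, choose points $e_0,u_0$ in the open orbits, and let $J_0$ be the resulting
variety. Let $\mathcal B$ be the automorphism group of the quadruple, and put
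$$\mathcal A=\{(z,m)\varphi\in(Z\times M)\rtimes\mathcal B\mid z\varphi(e_0)=e_0,\ m\varphi(u_0)=u_0\}.$$
This linear algebraic group acts on $J_0$ by $g\mapsto z\varphi(g)m^{-1}$. Choose a finite subgroup
$\Gamma\subset\mathcal A$ meeting all its components \cite[5.11]{BoS}. Choose also a $\Gamma$-equivariant smooth
projective compactification $X$ of $J_0$. If $\sigma\in\Gamma$ preserves a component of $X$, then its holomorphic
Lefschetz number there is $1$, by Proposition~\ref{prop:vanish}. So $\sigma$ has a fixed point in that
component \cite{AB}. Choose such a point in each case.

All these objects, including the elements of $\Gamma$ and the components of $X$, are defined over one number
field. We may assume that $p$ is unramified in it and does not divide any $|\Gamma|$. Then this number field embeds in $K$.

Return to the given datum. Consider the triples $(\psi,z,m)$, where $\psi$ is an isomorphism from the
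listed quadruple onto the given one, $z\in Z$, $m\in M$, $z\psi(e_0)=e$, and $m\psi(u_0)=u$. They form an
$\mathcal A$-torsor over $K$. The maps $g\mapsto z\psi(g)m^{-1}$ identify $J$ with the twist of $J_0$ by this
torsor. Its class in $H^1(K,\pi_0\mathcal A)$ is a homomorphism from the Galois group to $\pi_0\mathcal A$. By (K3),
this lifts to a homomorphism onto a cyclic subgroup $\langle\sigma\rangle\subset\Gamma$. By (K1), the lift defines
the same $\mathcal A$-torsor.

Thus $J$ is dense and open in the twist of $X$ by $\sigma$. A Galois-stable component corresponds to a
$\sigma$-stable component of $X$. The chosen fixed point is a $K$-point of its twist. By (K2), this twist has a
$K$-point in $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Let $\Xi_1$ be a Galois-stable component. It is stable under the diagonal action of $M$. The map
$\Xi_1\to U^0$ is smooth, so its image contains the open orbit. Consider the pairs consisting of a point $u$ of this orbit and a
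component of the fibre of $\Xi_1$ over $u$. They form a finite covering of the orbit, defined over $K$. It is
homogeneous under $M$, because $\Xi_1$ is irreducible. By (K1), it has a $K$-point.

So there is a rational $u$ such that the fibre of $\Xi$ over $u$ has a Galois-stable component. This fibre is
$$\{z'\in Z'\mid z'e'\in u+U'^+\}\times\{z\in Z\mid ze\in u+U^+\}.$$
Each factor has a Galois-stable component. After inversion, each is a torsor under a connected group over the
corresponding variety $J$. By Proposition~\ref{prop:J} and (K1), both have $K$-points.
\end{proof}

\section{Criteria for inclusion over strictly local fields}\label{sec:strict}

\begin{thm}\label{thm:strict}
Let $K$ be strictly local, with $p$ zero or large. Let $(G_0,\g_1)$ be any $\theta$-representation over $K$, and let
$e,e'\in\g_1(K)$ be nilpotent. Then $e'\in\overline{G_0(K)e}$ if and only if $\nu^{-1}(e')$ has a $K$-point.
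\end{thm}
\begin{proof}
By Lemma~\ref{lem:slice}, we have to show that $\Omega(K)\ne\varnothing$ whenever $\Omega$ has a Galois-stable
component $\Omega_1$.

Put $P'=P(-h')$ and $P=P(h)$ in $G_0$. Exactly one double coset $P'gP$ meets $\Omega_1$ in a dense subset. It
is Galois-stable, so by (K1) we can take $g\in G_0(K)$. The intersection $P'\cap gPg^{-1}$ contains a maximal
$K$-torus of $G_0$. Levi $K$-subgroups of a parabolic are conjugate under the $K$-points of its unipotent radical.
Hence we can choose $g$ so that $h'$ and $ghg^{-1}$ commute. Replacing $e$ by $ge$, we assume that $g=1$.

Now $\Omega_1\cap P'P$ is a Galois-stable component of $\Omega\cap P'P$. The map $(p',p)\mapsto p'^{-1}p$ from
$P'\times P$ to $P'P$ is a torsor under the connected group $P'\cap P$. So the variety
$\widetilde\Omega=\{(p',p)\mid pe\in p'\Sigma\}$ has a Galois-stable component. Let $z',z$ be the Levi components of $p',p$.
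Then $pe$ lies in
\begin{equation}\label{eq:meet}
\bigl(z'e'+\g_1[h'<2]\bigr)\cap\bigl(ze+\g_1[h>2]\bigr).
\end{equation}
Decompose $\g_1$ with respect to $h'$ and $h$. We see that \eqref{eq:meet} is non-empty if and only if
$z'e'\in\g_1[h\ge2]$, $ze\in\g_1[h'\le2]$, and these two vectors have the same component in $\g_1[h'=h=2]$.

These conditions define a link. Indeed, as in \cite[Section~5]{GVY}, set $\gt l=\bigoplus_{i\in\Z}\g_i[h=2i]$.
It is the fixed subalgebra of a diagonalisable group of automorphisms, so it is the Lie algebra of a connected reductive
$K$-subgroup $L$. It contains the triple of $e$, and $\gt l[h=2]=\g_1[h=2]$. Define $L'$ in the same way, and take
$\mu'=\mu=h-h'$. Then $M'=M=Z(h')\cap Z(h)$, and the conditions above are those of \eqref{eq:link}.

We have obtained a morphism $\widetilde\Omega\to\Xi$. Hence $\Xi$ has a Galois-stable component. By
Theorem~\ref{thm:link}, it has a $K$-point $(z',z)$. The corresponding affine space \eqref{eq:meet} has a $K$-point
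$v$. Then $v\in G_0(K)e$ by \eqref{eq:N}, and $z'^{-1}v\in\Sigma$.
\end{proof}

Suppose that the $\theta$-representation is defined over $\C$ and that $K=\C((t))$. For a complex nilpotent orbit
$O$, let $A(O)$ be the component group of a stabiliser. Fix a topological generator $\gamma$ of the Galois group. By
(K1), the nilpotent $G_0(K)$-orbits are the $\OO(O,a)$, where $a$ runs over the conjugacy classes of $A(O)$.
Namely, $\OO(O,a)$ contains the points $ge\in\g_1(K)$, where $e\in O$ is a base point, $g\in G_0(\overline K)$, and
$g^{-1}\gamma(g)$ represents $a$.

For irreducible characters $\rho',\rho$ of $A(O'),A(O)$, let $m_{\rho',\rho}$ be the multiplicity of the local
system $\rho'$ in $\mathcal H^0\IC(O,\rho)|_{O'}$.

\begin{cor}\label{cor:green}
The orbit $\OO(O',a')$ lies in the closure of $\OO(O,a)$ if and only if
$$\sum_{\rho',\rho}m_{\rho',\rho}\,\rho'(a')\,\overline{\rho(a)}\ne0.$$
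\end{cor}
\begin{proof}
Let $B=\nu^{-1}(e')$ for complex base points $e',e$. The group $A(O')$ acts on $B$ from the left, and $A(O)$ acts
from the right. For the rational points $g'e'$ and $ge$, translation by $g'$ and $g$ identifies the fibre in
Theorem~\ref{thm:strict} with $B$. Under this identification $\gamma$ acts by $b\mapsto a'ba^{-1}$. Since $X_e$ is normal, the stalk of
$\mathcal H^0\IC(O,\rho)$ at $e'$ is $(\C[B]\otimes\rho)^{A(O)}$. Thus
$\C[B]=\bigoplus m_{\rho',\rho}\,\rho'\otimes\rho^*$, and the sum is the number of fixed points.
\end{proof}

For the adjoint representation, the $m_{\rho',\rho}$ are the constant terms of the polynomials computed by the
algorithm of \cite[\S24]{L2}.

\section{Criteria for inclusion over $p$-adic fields}\label{sec:padic}

Let $F$ be a finite extension of $\Q_p$ with $p$ large. Let $k=\mathbb F_q$ be its residue field and $\varpi$ a
uniformiser. Let $G$ be any connected reductive $F$-group, acting on $\g=\g(F)$. For a point $x$ of the
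building, we have the parahoric subgroup $G_{x,0}$, its reductive quotient $\bar G_x$, and the Moy--Prasad
lattices $\g_{x,r}$. The Lie algebra of $\bar G_x$ is $\bar\g_x=\g_{x,0}/\g_{x,0+}$.

Fix a maximal split torus $S$. We call $(h,e,x)$ {\it adapted} if $x$ lies in the apartment of $S$, $h$ is a
cocharacter of $S$, and there is an $\gt{sl}_2$-triple $(h,e,f)$ in $\g_{x,0}$. We use two results of DeBacker.
\begin{enumerate}
\item[(D1)] Every nilpotent orbit contains the element $e$ of an adapted triple \cite[\S\S4.5, 5.1]{DB}.
\item[(D2)] If $(h,e,x)$ is adapted, then a nilpotent orbit meets $e+\g_{x,0+}$ if and only if its closure contains
$e$ \cite[Corollary~5.2.4]{DB}.
\end{enumerate}

For an adapted triple, let $Z$ be the centraliser of $h$ in $\bar G_x$, and let $V=\bar\g_x[h=2]$. The reduction $\bar e$ lies
in the open $Z$-orbit of $V$, and the orbit map is smooth. The space $V$ is a sum of weight spaces $V_\alpha$ of $S$. For
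$v_1,\ldots,v_r\in X_*(S)\otimes\mathbb R$, let $V\langle v_1,\ldots,v_r\rangle$ be the sum of those $V_\alpha$ for which
$(\alpha(v_1),\ldots,\alpha(v_r))\ge0$ in the lexicographic order.

Given two adapted triples, set
\begin{equation}\label{eq:U}
U'=V'\langle h-h',\,x-x'\rangle,\qquad U=V\langle x'-x,\,h'-h\rangle .
\end{equation}
If $\alpha(h-h')=\alpha(x-x')=0$, then $V'_\alpha=V_\alpha$. Let $U^0$ be the sum of these spaces. Now
\eqref{eq:link}, applied to $\bar e'$ and $\bar e$, defines a smooth equidimensional $k$-variety $\Xi$. For
$w\in N_G(S)(F)$, let $\Xi_w$ be the variety obtained after replacing $(h,e,x)$ by $w(h,e,x)$.

Up to isomorphism, $\Xi_w$ depends only on the class of $w$ in the extended affine Weyl group. Moreover, there
are only finitely many $\Xi_w$. Indeed, we may take $w=\varpi^\lambda w_0$, with $\lambda\in X_*(S)$ and $w_0$ in a
finite set. Then $\Xi_w$ is determined by $w_0$ and the signs of the numbers $\alpha(wx-x')$.

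\begin{thm}\label{thm:padic}
Let $(h',e',x')$ and $(h,e,x)$ be adapted, and let $\OO',\OO$ be the orbits of $e',e$. The following
conditions are equivalent.
\begin{enumerate}
\item[(i)] $\OO'\subset\overline\OO$.
\item[(ii)] Some $\Xi_w$ has a $k$-point.
\item[(iii)] Frobenius fixes a component of some $\Xi_w$.
\end{enumerate}
\end{thm}
\begin{proof}
Consider the additive groups
$$\Lambda'=\g_{x',0}[h'\ge2]+\g_{x',0+},\qquad \Lambda=\g_{x,0}[h=2]\oplus\g[h>2].$$
They project onto $V'(k)$ and $V(k)$. Let $\Lambda'_\circ$ and $\Lambda_\circ$ be the preimages of $Z'(k)\bar e'$ and
$Z(k)\bar e$. Let $H'\subset G_{x',0}$ be the preimage of the parabolic subgroup of $\bar G_{x'}(k)$ defined by $h'$.
Let $H=Z(h)_{x,0}\,N(h)(F)$, where $Z(h)$ and $N(h)$ are taken in $G$. Then $H'$ preserves $\Lambda'_\circ$, and $H$
preserves $\Lambda_\circ$.

The equality \eqref{eq:N} also holds in $\bar\g_{x'}$, since $p$ is large. So
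$\Lambda'_\circ=H'(e'+\g_{x',0+})$. By (D2), condition (i) means that $\OO$ meets $\Lambda'_\circ$.

Next we show that $\Lambda_\circ\subset\OO$. Take $v\in\Lambda_\circ$. Acting by $H$, we may assume that its component of
weight $2$ lies in $e+\g_{x,0+}$. For small $t\in F^\times$, the element $t^{-2}t^hv$ lies in this coset too. It is
conjugate to $v$, because $v$ is nilpotent. By (D2), $e$ lies in the closure of $G(F)v$. On the other hand,
$v\in\g[h\ge2]$ lies in the Zariski closure of $Ge$. So $v$ and $e$ are in the same geometric orbit. The rational
orbits inside a geometric orbit are open and closed in it, hence $v\in\OO$.

We claim that
\begin{equation}\label{eq:bruhat}
G(F)=H'\,N_G(S)(F)\,H .
\end{equation}
The group $H'$ contains an Iwahori subgroup $I$ of an alcove in our apartment. By the Iwasawa decomposition, $G(F)$ is
the union of the sets $IwP(h)(F)$. The group $w^{-1}Iw$ contains an Iwahori subgroup $I_w$ of $Z(h)(F)$. By the
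Bruhat decomposition, $Z(h)(F)=I_wN_{Z(h)}(S)(F)Z(h)_{x,0}$. This gives \eqref{eq:bruhat}. Since
$\OO=G(F)\Lambda_\circ$, condition (i) holds if and only if $\Lambda'_\circ\cap w\Lambda_\circ\ne\varnothing$ for some $w$.

To get the equivalence of (i) and (ii), it remains to check, say for $w=1$, that the image of
$\Lambda'\cap\Lambda$ in $V'(k)\times V(k)$ is $(U'\times_{U^0}U)(k)$. This can be done for each root $\alpha$
separately. Put $a=\alpha(h-h')$ and $b=\alpha(x-x')$. On $\g_\alpha$ the lattices $\g_{x',r}$ and $\g_{x,r+b}$ coincide.
\begin{itemize}
\item Let $\alpha(h')=2\ne\alpha(h)$. Then $V_\alpha=0$. The group $\Lambda\cap\g_\alpha$ is $\g_\alpha$ for $a>0$ and zero
for $a<0$. So the image is $V'_\alpha$ or zero, respectively.
\item Let $\alpha(h)=2\ne\alpha(h')$. Then $V'_\alpha=0$. On $\g_\alpha$, the group $\Lambda'$ coincides with $\g_{x,b}$ for
$a<0$ and with $\g_{x,b+}$ for $a>0$. So the image is $V_\alpha$ if $b<0$, or if $b=0$ and $a<0$. Otherwise it is zero.
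\item Let $\alpha(h')=\alpha(h)=2$. The image is $V'_\alpha\times0$ for $b>0$, it is $0\times V_\alpha$ for $b<0$, and it is
the diagonal for $b=0$.
\end{itemize}
This agrees with \eqref{eq:U}.

Clearly (ii) implies (iii). Conversely, suppose that Frobenius fixes $c\ge1$ components of $\Xi_w$, and let
$d=\dim\Xi_w$. The trace formula and Deligne's estimate give
$$|\Xi_w(k)|\ge cq^d-\beta q^{d-1/2},$$
where $\beta$ is the sum of the Betti numbers with compact support. Over $\bar k$, the groups $\bar G_{x'}$ and $\bar G_x$ come from a
finite list of Chevalley group schemes. The variety $\Xi_w$ is cut out in a product of their Levi subgroups by equations that are
linear in the adjoint matrix coefficients. So the number of variables, the number of equations, and their degrees are
bounded in terms of $\dim G$. By \cite{Ka}, so is $\beta$. Since $q\ge p$ is large, (ii) follows.
\end{proof}

\section{The algorithm for split groups}\label{sec:alg}

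Let $G$ be a Chevalley group with maximal torus $T$, Weyl group $W$, and cocharacter lattice $X_*$. For
$x\in X_*\otimes\Q$, let $G^x\subset G$ be the subgroup generated by $T$ and the root subgroups with $\alpha(x)\in\Z$.

A {\it label} is a triple $\delta=(h,x,\xi)$, with $h\in X_*$ and $x,\xi\in X_*\otimes\Q$, such that $h$ is a
characteristic of a nilpotent element of the complex Lie algebra $\g^x\cap\g^\xi$. Put
$V(\delta)=(\g^x\cap\g^\xi)[h=2]$. We say that a subspace of $V(\delta)$ is {\it generic} if it meets the open orbit, that is,
if it contains an element with characteristic $h$. Write $\delta'\prec\delta$ if both subspaces
\begin{equation}\label{eq:test}
V(\delta')\langle h-h',\ x-x',\ \xi-\xi'\rangle\qquad\text{and}\qquad
V(\delta)\langle x'-x,\ h'-h,\ \xi'-\xi\rangle
\end{equation}
are generic. The double affine Weyl group $\widetilde W=W\ltimes(X_*\oplus X_*)$ acts on the labels. Here $W$ acts
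diagonally, and the two lattices translate $x$ and $\xi$. This action preserves the relation $\prec$.

\begin{thm}\label{thm:split}
There is a number field $E$, depending only on $G$, with the following property. For every $p$-adic field
$F\supset E$ with $p$ large, there is a surjection $\delta\mapsto\OO_\delta$ from the labels onto the nilpotent
$G(F)$-orbits, such that $\OO_{\delta'}\subset\overline{\OO_\delta}$ if and only if $\delta'\prec w\delta$ for some
$w\in\widetilde W$.
\end{thm}

For a label $\delta$, let $Z$ be the centraliser of $h$ in $G^x$, with Weyl group $W_Z$, and let $V=\g^x[h=2]$. Take $e$ in the
open orbit of $V(\delta)$. It lies in the open orbit of $V$ and is fixed by $\sigma=\exp(2\pi i\xi)\in T$. For two
labels, \eqref{eq:U} defines a complex link $\Xi$. Namely, we take $L'=G^{x'}$ and $L=G^x$, and for $\mu'$ and $\mu$ we take positive multiples of
$h-h'+\varepsilon(x-x')$ and $x'-x+\varepsilon(h'-h)$, with a small rational $\varepsilon>0$. The pair $(\sigma',\sigma)$ acts
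on $\Xi$ by right translation.

\begin{lem}\label{lem:lattice}
The pair $(\sigma',\sigma)$ preserves a component of $\Xi$ if and only if $(h',x',\eta')\prec(h,x,\eta)$ for some
$\eta'\in W_{Z'}\xi'+X_*$ and $\eta\in W_Z\xi+X_*$.
\end{lem}
\begin{proof}
Let $K=\C((s))$. The vectors $s^{-\xi'}e'$ and $s^{-\xi}e$ are defined over $K$. Right translation by
$(s^{-\xi'},s^{-\xi})$ identifies their link with $\Xi$ over $\overline K$. A generator of the Galois group then acts on the
components as $(\sigma',\sigma)$. By Theorem~\ref{thm:link}, a component is preserved if and only if there are
\begin{equation}\label{eq:vv}
v'\in U'(K)\cap Z'(K)s^{-\xi'}e',\qquad v\in U(K)\cap Z(K)s^{-\xi}e,\qquad\text{with }\pr v'=\pr v.
\end{equation}

For $\eta\in W_Z\xi+X_*$, let $\Lambda(\eta)$ consist of all $v\in V(K)$ such that $s^\eta v$ has a limit at $s=0$
lying in the open orbit of $V(h,x,\eta)$. The surjection $\operatorname{ad}e\colon\operatorname{Lie}Z\to V$ respects the
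eigenspaces of $\sigma$. So, by successive approximation, $\Lambda(\xi)$ is the orbit of $s^{-\xi}e$ under the parahoric
subgroup $Z_\xi$. The other $\Lambda(\eta)$ are its translates under $N_Z(T)(K)$. Define $\Lambda'(\eta')$ in the same way.

We claim that in \eqref{eq:vv} one can take $v'\in\Lambda'(\eta')$ and $v\in\Lambda(\eta)$ for suitable $\eta',\eta$. By the
Iwasawa decomposition of $Z(K)$, we have $v=nmv_1$ with $n\in N(K)$, $m\in M(K)$, and $v_1\in\Lambda(\eta)$ for some $\eta$.
Likewise $v'=n'm'v_1'$. Then $v_1\in U(K)$, $v_1'\in U'(K)$, and $\pr v'_1=m'^{-1}m\pr v_1$. By the Bruhat decomposition
of $M(K)$, we can write $m'^{-1}m=b'wb$. Here $b'$ and $b$ lie in the parahoric subgroups $M_{\eta'}$ and $M_\eta$, and
$w\in N_M(T)(K)$. The vectors $b'^{-1}v_1'\in\Lambda'(\eta')$ and $wbv_1\in\Lambda(w\eta)$ satisfy \eqref{eq:vv}, as claimed.

Now fix $\eta',\eta$. Consider the pairs $(v',v)\in(U'\times_{U^0}U)(K)$ for which $s^{\eta'}v'$ and $s^\eta v$ have limits.
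For a weight $\alpha$ of $U^0$, their common coordinate has valuation at least $\max(-\alpha(\eta'),-\alpha(\eta))$. It
can survive in the first limit only if $\alpha(\eta-\eta')\ge0$, and in the second only if $\alpha(\eta'-\eta)\ge0$. The
other coordinates are independent. So the pairs of limits form the fibre product of the two subspaces
\eqref{eq:test}, written for $\eta',\eta$, over their common weight spaces in $U^0$. This is a vector space projecting onto each of them. It
contains a pair with both members in the open orbits if and only if both subspaces are generic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
There are finitely many pairs $(h,G^x)$ with $h$ a characteristic in $\g^x$. For each of them, choose a $\Q$-point
$e_{h,x}$ in the open orbit $V^\circ\subset V$. Let $A_{h,x}$ be the component group of its stabiliser in $Z$. These
points give finitely many links $\Xi$ of the form \eqref{eq:U}. Fix representatives of $W$ in $G(\Z)$. Choose
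$E\subset\C$ so that all components of the following varieties are defined over $E$: the stabilisers, the links, and the
transporters $\{z\mid zwe_{h,x}=e_{wh,wx}\}$ in the groups $Z$, for $w\in W$. For large $p$, these sets of components, with
the actions of the groups $A_{h,x}$, are unchanged by reduction. Since $F\supset E$, Frobenius acts trivially on them.

By Lang's theorem, the $Z(k)$-orbits on $V^\circ(k)$ correspond to the conjugacy classes $a$ of $A_{h,x}$. The link of two
such orbits is a form of $\Xi$, and Frobenius acts on its components through right translation by $(a',a)^{-1}$.

A label $\delta$ determines a class in $A_{h,x}$, namely that of $\sigma$ in the stabiliser of $e$. Every class arises in this way, because
every component of the stabiliser contains an element of finite order, and such an element is $Z$-conjugate to an element of $T$.

Rescaling the root vectors by $\varpi^{-\alpha(x)}$ identifies $G^x$ over $k$ with $\bar G_x$. Take a point of
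$V^\circ(k)$ in the class determined by $\delta$, lift it to the ring of integers, and rescale. The third member of the
$\gt{sl}_2$-triple is a regular function on $V^\circ$, so for large $p$ we obtain an adapted triple. Let $\OO_\delta$ be its
orbit. It does not depend on the choices, since $\Lambda_\circ\subset\OO$ in the proof of Theorem~\ref{thm:padic}. By
(D1), all nilpotent orbits are obtained. Translations by $X_*$ are compatible with the rescaling, and the action of $W$
is compatible with the classes by the choice of $E$. Hence $\OO_{w\delta}=\OO_\delta$ for all $w\in\widetilde W$.

By Theorem~\ref{thm:padic}, we have $\OO_{\delta'}\subset\overline{\OO_\delta}$ if and only if, after replacing $\delta$ by a
$\widetilde W$-conjugate, $(\sigma',\sigma)$ preserves a component of the complex link. It remains to apply
Lemma~\ref{lem:lattice}. The labels appearing there are $\widetilde W$-conjugate to $\delta'$ and $\delta$, because
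$W_Z$ fixes $h$ and moves $x$ by elements of $X_*$.
\end{proof}

The subspaces \eqref{eq:test} depend on $x-x'$ and $\xi-\xi'$ only through the facets of the root hyperplane arrangement
that contain these vectors. A facet meets a coset of $X_*$ if and only if its linear span does. So
Theorem~\ref{thm:split} amounts to the following finite procedure, in which $F$ does not appear.

\begin{alg}
Input: labels $\delta',\delta$. Output: whether $\OO_{\delta'}\subset\overline{\OO_\delta}$.
\begin{enumerate}
\item For each $w\in W$, list the facets meeting $wx-x'+X_*$ and the facets meeting $w\xi-\xi'+X_*$.
\item For each $w$ and each pair of such facets, form the two subspaces \eqref{eq:test}. Decide whether they are
generic by the rank test of \cite[Section~5]{GVY}.
\item The answer is positive if and only if both are generic in at least one case.
\end{enumerate}
\end{alg}

Two labels give the same orbit if and only if the inclusion holds in both directions. Thus the algorithm determines
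the whole partially ordered set.

\section{Further remarks}\label{sec:rem}

\subsection{The hypotheses.}
We have not made the bounds on $p$ or the field $E$ explicit. Some condition on $F$ is needed in
Theorem~\ref{thm:split}, since already the number of regular nilpotent orbits of $\mathrm{SL}_n(F)$ depends on the roots
of unity in $F$. Theorem~\ref{thm:padic} needs no such condition and covers the non-split groups as well.

\subsection{Rational connectedness.}
For the adjoint representation over $\C((t))$, there is another approach to Theorem~\ref{thm:strict}. In this case
$X_e$ has rational Gorenstein singularities. One can then look for points on the rationally connected subvarieties
that Hogadi and Xu \cite{HX} find in the fibres of a resolution. For a general grading, $X_e$ need not be
$\Q$-Gorenstein, as determinantal varieties show. The proof given above uses nothing about the singularities of $X_e$ beyond
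normality.

\section{Examples}\label{sec:ex}

\subsection{The loop algebra of type $G_2$.}
The complex orbits form a chain $0<A_1<\tilde A_1<G_2(a_1)<G_2$. Only $G_2(a_1)$ has a non-trivial component group,
namely $S_3$. So over $\C((t))$ it splits into three orbits $\OO_1,\OO_2,\OO_3$, where the index is the order of $a$.

For $e\in G_2(a_1)$, the variety $X_e$ is the closure of the minimal orbit of $\gt{so}_8$, and $S_3$ acts by triality
\cite{BK}. The fixed locus of an element of order $2$ is the minimal orbit closure of $\gt{so}_7$. It has dimension $8$ and maps onto
the closure of $\tilde A_1$. The fixed locus of an element of order $3$ is the closure of $A_1$. By
Theorem~\ref{thm:strict}, the edges of the Hasse diagram are
$$G_2\to\OO_1,\OO_2,\OO_3;\qquad \OO_1,\OO_2\to\tilde A_1;\qquad \OO_3,\tilde A_1\to A_1;\qquad A_1\to0.$$

\subsection{Binary quadratic forms.}
The action of $\mathrm{GL}_2$ on binary quadratic forms comes from a $\Z$-grading of $\gt{sp}_4$. For a non-degenerate
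form $e$, the variety $X_e$ is a double covering branched along the discriminant. The fibre over $cx^2$ is a single point.
So over a strictly local field $e$ degenerates to every $cx^2$. Over a $p$-adic field with $p$ odd, an anisotropic form represents
only two of the four square classes, and it degenerates to $cx^2\ne0$ only for these $c$. Thus \eqref{eq:main} fails there.

The rule of Section~\ref{sec:alg} detects this. Let $G=\mathrm{Sp}_4$ and $X_*=\Z^2$, and take $h=(1,1)$, $h'=(1,0)$. Let
$x,\xi\in\frac12\Z^2$ be such that $(x_1,\xi_1)\not\equiv(x_2,\xi_2)$ modulo $\Z^2$. Then $V(\delta)$ has the weights
$2\epsilon_1,2\epsilon_2$, and $V(\delta')$ has the weight $2\epsilon_1$. In both cases the only generic subspace is the whole space.
For the weight $2\epsilon_1$, the two conditions \eqref{eq:test} are opposite inequalities. They force
$(x_1,\xi_1)=(x'_1,\xi'_1)$. The condition for $2\epsilon_2$ can be met by translating $x_2$. Taking $W$ into account, we find
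that inclusion holds exactly when $(x_1',\xi'_1)$ is congruent to $(x_1,\xi_1)$ or to $(x_2,\xi_2)$. These are two of the four
minimal orbits.

\end{document}
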